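\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diver}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Trace constants of perforated balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su, Wang and Zhang showed that one can delete infinitely many balls of small total perimeter from the unit ball $\B$ so that the trace constant $\tau$ of Figalli--Maggi--Pratelli decreases, but by an arbitrarily small amount. We give a short proof. The divergence theorem shows that a single small hole cannot lower $\tau$ by much, wherever it is placed. We then add holes one at a time and stop as soon as $\tau$ falls below the target. The same argument approximates every value in $(1,\tau(\B)]$.

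We also give a direct proof of the second theorem of these authors, on the equivalence of the condition $\tau>1$, the trace inequality, and admissibility in the sense of Ziemer.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\B$ is the open unit ball of $\R^n$. The sharp quantitative isoperimetric inequality asserts that
$$P(E)-P(\B)\ge c(n)\min_{x\in\R^n}|E\Delta(x+\B)|^2\quad\text{whenever } |E|=|\B|.$$
Its proof by mass transportation, due to Figalli, Maggi and Pratelli \cite{FMP2010}, requires a trace inequality on a large subset of $E$. The strength of that inequality is measured by the following quantity.

\begin{defn}\label{def tau}
Let $E$ have finite perimeter and $0<|E|<\infty$. A \emph{competitor} for $E$ is a set $F\subset E$ of finite perimeter with $0<|F|\le|E|/2$. Writing $h_E(F):=\Hn(\partial^*E\cap\partial^*F)$, the \emph{trace constant} of $E$ is
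$$\tau(E):=\inf\left\{\frac{P(F)}{h_E(F)}: F\text{ is a competitor for }E\right\}\ge 1,$$
where the quotient is $+\infty$ if $h_E(F)=0$.
\end{defn}

For the ball, Cianchi, Ferone, Nitsch and Trombetti \cite{CFNT2018} found that the optimal competitors are half-moon shaped. Recently, Su, Wang and Zhang \cite[Theorem 1.3]{SWZ2026} proved that a trace constant close to $\tau(\B)$ is compatible with a very irregular geometry. Their example is a ball with infinitely many holes, and satisfies
\begin{equation}\label{standing}
P(\Omega)<\infty,\qquad 0<|\Omega|<\infty,\qquad \Hn(\partial\Omega\setminus\partial^*\Omega)=0.
\end{equation}
They trace this kind of domain back to Buckley and Koskela \cite[p.~578]{BK1995}. A related porous disk was constructed by Leonardi and Saracco \cite[Section 3]{LS2018} for the Cheeger problem.

Our main purpose is a simple proof of the theorem of Su, Wang and Zhang. It is the case $t=\tau(\B)$ of the next statement, with their dimensional constant in the perimeter bound equal to $1$.

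\begin{thm}\label{main}
Let $1<t\le\tau(\B)$ and $\epsilon>0$. There is a union $D\subset\B$ of countably infinitely many pairwise disjoint closed balls such that $\Omega=\B\setminus D$ is open, satisfies \eqref{standing}, and
$$P(\Omega\Delta\B)=P(D)<\epsilon,\qquad t>\tau(\Omega)>t-\epsilon.$$
Moreover, any given sequence of distinct points $x_k\in\B$ with $|x_k|\to1$ can be included among the centers of these balls.
\end{thm}

The proof in \cite{SWZ2026} treats all holes simultaneously. For the lower bound, a competitor is smoothed and replaced by a solution of a Plateau problem. The holes are then sorted into three classes, which are handled with density estimates and isoperimetric inequalities. The strict upper bound uses the extremals of \cite{CFNT2018}. That proof also gives a rate of convergence for a particular family of domains \cite[Proposition 3.3]{SWZ2026}, which is not part of the theorem and is not pursued here.

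We use one estimate for one hole, Lemma \ref{one hole}, and it serves for both bounds. Iterating it gives the lower bound. For the upper bound, we observe that a fine lattice of holes inside a tiny cube pushes $\tau$ below $t$. If these holes are removed one by one, the lemma prevents $\tau$ from jumping over the interval $(t-\epsilon,t)$. No minimization problem has to be solved, and all we need to know about the ball is that $1<\tau(\B)\le2$.

The ingredients are classical. Lemma \ref{hardy} is the usual vector field proof of the $L^1$ Hardy inequality (cf.\ \cite{P2013}), with the boundary term kept. Without its volume term, it is a well-known bound for the area of contact with a convex obstacle (cf.\ \cite[Section 5]{FM2021}). The choice of a good radius is in the spirit of the Courant--Lebesgue lemma, and lattices of small holes are familiar from the crushed ice problem \cite{RT1975}.

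The other theorem of \cite{SWZ2026} compares $\tau$ with two older notions, which are recalled in Section \ref{sec adm}. It too has a short proof.

\begin{thm}[{\cite[Theorem 1.4]{SWZ2026}}]\label{equiv}
Let $\Omega\subset\R^n$ satisfy \eqref{standing}. After $\Omega$ is replaced by its interior, which changes it by a Lebesgue null set, the following are equivalent:
\begin{enumerate}[(i)]
\item $\tau(\Omega)>1$;
\item $\Omega$ supports the trace inequality \eqref{trace} with some constant $C_T$;
\item $\Omega$ is a $\Theta$-admissible domain for some $\Theta$.
\end{enumerate}
One may take $C_T=(\tau(\Omega)-1)^{-1}$ in (i)$\Rightarrow$(ii), and $\Theta=C_T$ in (ii)$\Rightarrow$(iii). In (iii)$\Rightarrow$(i), the lower bound for $\tau(\Omega)-1$ depends on $n$ and $\Omega$.
\end{thm}

The methods for Theorem \ref{equiv} go back to Maz'ya \cite[Chapter 9]{M2011}, Anzellotti and Giaquinta \cite{AG1978}, and Ziemer \cite[Section 5.10]{Z1989}, but we do not invoke their trace theorems. The main saving over \cite{SWZ2026} is in the boundedness of $\Omega$. We obtain it from the standard differential inequality for the volume, as used for instance in \cite[Lemma 3.5]{S2018}, instead of the isoperimetric inequality on spheres.

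Section \ref{prelim} collects the background material. Theorem \ref{main} is proved in Section \ref{sec main} and Theorem \ref{equiv} in Section \ref{sec equiv}. The two proofs are independent.

\section{Preliminary}\label{prelim}

\subsection{Notation and elementary facts}

All sets are Borel. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, $\Sp=\partial\B$ and $\omega_n=|\B|$. The perimeter of $F$ in $A$ is $P(F;A)=\|D\chi_F\|(A)$, and $P(F)=P(F;\R^n)$. The reduced boundary and the outer normal are $\partial^*F$ and $\nu_F$.

Let $F$ have finite perimeter. We use the following textbook facts; see \cite[Chapters 12--16]{M2012} and \cite[Chapter 5]{EG2015}.

\smallskip
\noindent\emph{De Giorgi's theorem.} The set $\partial^*F\subset\partial F$ is countably rectifiable, $\|D\chi_F\|=\Hn\llcorner\partial^*F$, and
$$\int_F\diver X\,dy=\int_{\partial^*F}X\cdot\nu_F\,d\Hn\quad\text{for }X\in C^1_c(\R^n;\R^n).$$
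At each $x\in\partial^*F$, the blow-ups of $F$ converge to the half-space with outer normal $\nu_F(x)$. Hence $\nu_F=\nu_E$ on $\partial^*F\cap\partial^*E$ if $F\subset E$, and $\nu_F=-\nu_E$ there if $F\cap E=\emptyset$. Sets that coincide in an open set have the same reduced boundary in that open set.

\smallskip
\noindent\emph{Cutting along spheres.} Fix $x\in\R^n$. For a.e.\ $\rho>0$, the ball $B=B(x,\rho)$ satisfies, for every $A$,
\begin{equation}\label{cut}
\begin{aligned}
P(F\cap B;A)&=P(F;A\cap B)+\Hn(A\cap F\cap\partial B),\\
P(F\setminus B;A)&=P(F;A\setminus B)+\Hn(A\cap F\cap\partial B).
\end{aligned}
\end{equation}

\noindent\emph{Isoperimetric inequalities.} If $|F|<\infty$, then $P(F)\ge n\omega_n^{1/n}|F|^{1-1/n}$. If $F$ is a competitor for $\B$, then $|F|\le C(n)P(F;\B)$.

\begin{lem}\label{ball}
We have $1<\tau(\B)\le2$.
\end{lem}

\begin{proof}
For a competitor $F$, the divergence theorem with $X(y)=y$ gives
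$$h_{\B}(F)\le P(F;\B)+n|F|\le(1+nC(n))P(F;\B).$$
Since $P(F)=h_{\B}(F)+P(F;\B)$, it follows that $\tau(\B)>1$. A half-ball is a competitor with quotient at most $2$, because its flat face is a projection of its curved face.
\end{proof}

\subsection{Traces and admissible domains}\label{sec adm}

This subsection is not needed for Theorem \ref{main}. Let $\Omega$ be open and $u\in BV(\Omega)$. The \emph{trace} of $u$ at $x\in\partial\Omega$ is the number $Tu(x)$, if it exists, for which
$$\lim_{r\to0}\frac1{|\Omega\cap B(x,r)|}\int_{\Omega\cap B(x,r)}|u-Tu(x)|\,dy=0.$$
We say that $\Omega$ \emph{supports the trace inequality} if this defines a bounded linear operator $T:BV(\Omega)\to L^1(\partial\Omega,\Hn)$ and
\begin{equation}\label{trace}
\inf_{c\in\R}\int_{\partial\Omega}|Tu-c|\,d\Hn\le C_T\|Du\|(\Omega)\quad\text{for all }u\in BV(\Omega).
\end{equation}

\begin{defn}[{\cite[Definition 5.10.1]{Z1989}}]\label{def adm}
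A bounded connected open set $\Omega$ satisfying \eqref{standing} is a \emph{$\Theta$-admissible domain} if every $x\in\partial\Omega$ has a radius $r(x)>0$ such that $h_\Omega(F)\le\Theta P(F;\Omega)$ for all sets $F\subset\overline\Omega\cap B(x,r(x))$ of finite perimeter.
\end{defn}

We record three more standard results. Here $\partial_MF$ is the set of points at which $F$ has neither density $0$ nor density $1$.

\smallskip
\noindent\emph{Federer's theorems} \cite[Theorem 3.61]{AFP2000}, \cite[Section 5.11]{EG2015}. If $U$ is open and $P(F;U)<\infty$, then $\partial_MF$ and $\partial^*F$ agree in $U$ up to an $\Hn$-null set. If $\Hn(\partial_MF)<\infty$, then $P(F)<\infty$.

\smallskip
\noindent\emph{Coarea formula} \cite[Theorem 3.40]{AFP2000}. For $U$ open and $v\in L^1(U)$, one has $\|Dv\|(U)=\int_\R P(\{v>s\};U)\,ds$, where both sides may be infinite.

\smallskip
\noindent\emph{One-sided limits} \cite[Theorem 3.77]{AFP2000}. Let $v\in BV(\R^n)$, and let $\Gamma$ be a countably $\Hn$-rectifiable set with unit normal $\nu$. At $\Hn$-a.e.\ $x\in\Gamma$ there are numbers $v^\pm(x)$ such that the mean of $|v-v^\pm(x)|$ over $\{y\in B(x,r):\pm(y-x)\cdot\nu(x)>0\}$ tends to $0$ with $r$. Moreover, $\|Dv\|(\Gamma)=\int_\Gamma|v^+-v^-|\,d\Hn$.

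\section{Proof of Theorem \ref{main}}\label{sec main}

We start with a Hardy inequality outside a ball.

\begin{lem}\label{hardy}
Let $r>0$, and let $G\subset\R^n\setminus B_r$ be a bounded set of finite perimeter. Then
$$2\Hn(\partial^*G\cap\partial B_r)+(n-1)\int_G\frac{dy}{|y|}\le P(G).$$
\end{lem}

\begin{proof}
The field $X(y)=y/|y|$ is smooth near the compact set $\overline G$, and $\diver X=(n-1)/|y|$. We have $X\cdot\nu_G=-1$ on $\partial^*G\cap\partial B_r$, and $X\cdot\nu_G\le1$ on the rest of $\partial^*G$. The claim is now the divergence theorem.
\end{proof}

For $0<\lambda<1$ put
$$\theta(\lambda):=\left(1+\frac{2}{(n-1)\log(1/\lambda)}\right)^{-1}.$$
Then $0<\theta(\lambda)<1$, and $\theta(\lambda)\to1$ as $\lambda\to0$.

\begin{lem}\label{one hole}
Let $E$ be a bounded open set of finite perimeter, $B(x,R)\subset E$ and $0<\lambda<1$. Then
$$\tau\big(E\setminus\overline B(x,\lambda R)\big)\ge\theta(\lambda)\min\{\tau(E),2\}.$$
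\end{lem}

\begin{proof}
Assume $x=0$, and write $r=\lambda R$, $E'=E\setminus\overline B_r$ and $\kappa=\min\{\tau(E),2\}$. Note that $\partial^*E$ does not meet $B_R$, and that $\partial^*E'=\partial^*E\cup\partial B_r$.

Let $F$ be a competitor for $E'$, and set $a(\rho)=\Hn(F\cap\partial B_\rho)$. By polar coordinates and Lemma \ref{hardy},
$$\int_r^Ra(\rho)\,\frac{d\rho}{\rho}\le\int_F\frac{dy}{|y|}\le\frac{P(F)}{n-1}.$$
Hence there is $\rho\in(r,R)$ for which \eqref{cut} holds and
\begin{equation}\label{good radius}
a(\rho)\le\frac{P(F)}{(n-1)\log(1/\lambda)}.
\end{equation}

The outer piece $F\setminus B_\rho$ is a competitor for $E$, unless it is a null set, and it coincides with $F$ near $\partial^*E$. The inner piece $F\cap B_\rho$ coincides with $F$ near $\partial B_r$, and Lemma \ref{hardy} applies to it. Therefore
$$\kappa\,\Hn(\partial^*F\cap\partial^*E)\le P(F\setminus B_\rho),\qquad 2\,\Hn(\partial^*F\cap\partial B_r)\le P(F\cap B_\rho).$$
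Adding these inequalities and using $\kappa\le2$, \eqref{cut} and \eqref{good radius}, we obtain
$$\kappa\,h_{E'}(F)\le P(F)+2a(\rho)\le\theta(\lambda)^{-1}P(F).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda\in(0,1)$ with $\theta(\lambda)t>t-\epsilon$, and a sequence $x_k$ as in the statement.

\medskip
\noindent{\bf Step 1: Infinitely many holes that keep $\tau$ large.}
Each $x_k$ is isolated in the sequence, so there are pairwise disjoint balls $B(x_k,R_k)\subset\B$. Choose $\lambda_k\in(0,1)$ so small that the balls $K_k=\overline B(x_k,\lambda_kR_k)$ satisfy
$$\sum_{k=1}^\infty P(K_k)<\frac\epsilon2,\qquad\prod_{k=1}^\infty\theta(\lambda_k)\ge\theta(\lambda).$$
Set
$$\Omega_0=\B\setminus\bigcup_{k=1}^\infty K_k,\qquad\Sigma=\Sp\cup\bigcup_{k=1}^\infty\partial K_k.$$
A compact subset of $\B$ meets only finitely many $K_k$. Thus $\Omega_0$ is open and $\partial\Omega_0\subset\Sigma$. The series in $D\chi_{\Omega_0}=D\chi_{\B}-\sum_kD\chi_{K_k}$ converges in total variation, and all terms are carried by pairwise disjoint spheres. Hence $\|D\chi_{\Omega_0}\|=\Hn\llcorner\Sigma$. By De Giorgi's theorem, $\partial^*\Omega_0$ and $\Sigma$ agree up to an $\Hn$-null set. In particular, $\Omega_0$ satisfies \eqref{standing}.

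Let $E_k=\B\setminus(K_1\cup\dots\cup K_k)$. Since $\tau(\B)\le2$, Lemma \ref{one hole} and induction give
$$\tau(E_k)\ge\theta(\lambda_1)\cdots\theta(\lambda_k)\,\tau(\B)\ge\theta(\lambda)t.$$
A competitor $F$ for $\Omega_0$ is a competitor for every $E_k$. Also $h_{E_k}(F)\to h_{\Omega_0}(F)$, because the sets $\partial^*E_k$ increase to $\Sigma$. Consequently,
\begin{equation}\label{start}
\tau(\Omega_0)\ge\theta(\lambda)t.
\end{equation}

\medskip
\noindent{\bf Step 2: Finitely many further holes that make $\tau$ small.}
Take an integer $m$ so large that $\sigma:=m\,n\omega_n(\lambda/2)^{n-1}$ satisfies $1+2n/\sigma<t$. Then take an open cube $Q$ with $\overline Q\subset\Omega_0$, whose side $s$ is so small that
$$\sigma s^{n-1}<\frac\epsilon2,\qquad|Q|\le\frac{|\Omega_0|}2.$$
Divide $Q$ into $N=m^n$ equal cubes. Shrink their inscribed balls about their centers by the factor $\lambda$, and call the resulting closed balls $L_1,\dots,L_N$. They have radius $\lambda s/(2m)$, so $\sum_jP(L_j)=\sigma s^{n-1}$.

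Put $\Omega_j=\Omega_{j-1}\setminus L_j$ for $1\le j\le N$. Each step adds the sphere $\partial L_j$ to both the topological and the reduced boundary, so every $\Omega_j$ is open and satisfies \eqref{standing}. The open ball inscribed in the $j$-th cube lies in $\Omega_{j-1}$, so Lemma \ref{one hole} gives
\begin{equation}\label{small steps}
\tau(\Omega_j)\ge\theta(\lambda)\min\{\tau(\Omega_{j-1}),2\}.
\end{equation}
On the other hand, $F=Q\cap\Omega_N$ is a competitor for $\Omega_N$, since $|F|\le|Q|\le|\Omega_0\setminus Q|=|\Omega_N\setminus F|$. Therefore
\begin{equation}\label{end}
\tau(\Omega_N)\le\frac{P(F)}{h_{\Omega_N}(F)}=\frac{2ns^{n-1}+\sigma s^{n-1}}{\sigma s^{n-1}}<t.
\end{equation}

\medskip
\noindent{\bf Step 3: Stop at the first crossing.}
By \eqref{end}, there is a least $j\in\{0,\dots,N\}$ with $\tau(\Omega_j)<t$. Let $\Omega=\Omega_j$. If $j=0$, then $\tau(\Omega)\ge\theta(\lambda)t$ by \eqref{start}. If $j\ge1$, the same bound follows from \eqref{small steps}, because $\tau(\Omega_{j-1})\ge t$ and $t\le2$. Thus
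$$t>\tau(\Omega)\ge\theta(\lambda)t>t-\epsilon.$$
Finally, $D=\B\setminus\Omega$ is the disjoint union of all the $K_k$ and of $L_1,\dots,L_j$. Hence $P(D)<\epsilon/2+\epsilon/2=\epsilon$.
\end{proof}

\begin{rem}
The freedom in the centers recovers the additional features of the example in \cite[Lemma 3.2]{SWZ2026}. Let $(x_k)$ enumerate the union, over $i\ge1$, of finite $4^{-i}$-nets in the spheres $\partial B_{1-2^{-i}}$. Then the holes accumulate at every point of $\Sp$.

Given $x_0\in\Omega$ and $i$ large, take $z\in\Omega$ with $|z|>1-2^{-i-1}$. Every curve in $\Omega$ from $z$ to $x_0$ contains a point $y\in\partial B_{1-2^{-i}}$, and $|z-y|\ge2^{i-1}\dist(y,\partial\Omega)$. So $\Omega$ is not a John domain.

If moreover $\epsilon<t-1$, then $\tau(\Omega)>1$ and $\Omega$ is connected by Theorem \ref{equiv}. By \eqref{extension} below and the Sobolev inequality on $\R^n$, we have $\inf_c\|u-c\|_{L^{n/(n-1)}(\Omega)}\le C\|\nabla u\|_{L^1(\Omega)}$ for $u\in W^{1,1}(\Omega)$. Buckley and Koskela \cite{BK1995} proved that a domain of finite measure with this inequality and the (ball) separation property is John. Hence $\Omega$ does not have that property.
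\end{rem}

\section{Proof of Theorem \ref{equiv}}\label{sec equiv}

\subsection{Basic properties of sets}

By \eqref{standing}, $\Hn(\partial\Omega)=P(\Omega)<\infty$, so $|\partial\Omega|=0$. Thus $\inter\Omega$ differs from $\Omega$ by a null set, and has the same reduced boundary and the same trace constant. It satisfies \eqref{standing} because $\partial(\inter\Omega)\subset\partial\Omega$. From now on $\Omega$ is open, and we write $h=h_\Omega$.

\begin{lem}\label{subsets}
Let $F\subset\Omega$ and $P(F;\Omega)<\infty$. Then $F$ has finite perimeter, $T\chi_F=\chi_{\partial^*F}$ holds $\Hn$-a.e.\ on $\partial\Omega$, and
$$P(F)=P(F;\Omega)+h(F),\qquad h(F)+h(\Omega\setminus F)=P(\Omega).$$
\end{lem}

\begin{proof}
By Federer's theorems, $\Hn(\partial_MF)\le P(F;\Omega)+\Hn(\partial\Omega)<\infty$, and so $P(F)<\infty$. The first identity follows from $\partial^*F\subset\overline\Omega$ and \eqref{standing}. At $\Hn$-a.e.\ $x\in\partial\Omega$, the set $\Omega$ has density $1/2$, while $F$ has density $1/2$ if $x\in\partial^*F$ and density $0$ otherwise. This identifies $T\chi_F$. Integrating $T\chi_F+T\chi_{\Omega\setminus F}=1$ over $\partial\Omega$ gives the second identity.
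\end{proof}

\subsection{Equivalence of the three conditions}

\begin{proof}[Proof of Theorem \ref{equiv}]
\noindent{\bf Step 1: (i) $\Rightarrow$ (ii).}
Bisecting $\Omega$ by a hyperplane and using Lemma \ref{subsets}, we see that $\tau(\Omega)<\infty$. Put $C_T=(\tau(\Omega)-1)^{-1}$. By the same lemma,
$$P(F)\le(1+C_T)P(F;\Omega)\quad\text{whenever }F\subset\Omega\text{ and }|F|\le|\Omega|/2.$$
Let $u\in BV(\Omega)$, and let $c$ be a median of $u$ in $\Omega$. Define $v=u-c$ in $\Omega$ and $v=0$ elsewhere. The inequality above applies to $\{v>s\}$ for $s>0$, and to its complement for $s<0$. The coarea formula yields
\begin{equation}\label{extension}
\|Dv\|(\R^n)\le(1+C_T)\|Du\|(\Omega).
\end{equation}
So $v\in BV(\R^n)$ and $\|Dv\|(\partial\Omega)\le C_T\|Du\|(\Omega)$.

Consider the one-sided limits of $v$ on $\Gamma=\partial^*\Omega$, with $\nu=\nu_\Omega$. Since $\Omega$ blows up to the inner half-space and $v=0$ outside $\Omega$, we have $v^+=0$ and $Tu=c+v^-$ at $\Hn$-a.e.\ point of $\partial\Omega$. Hence
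$$\int_{\partial\Omega}|Tu-c|\,d\Hn=\|Dv\|(\partial^*\Omega)\le C_T\|Du\|(\Omega).$$
The operator $T$ is linear by its definition, and bounded because $|c|\le2\|u\|_{L^1(\Omega)}/|\Omega|$.

\medskip
\noindent{\bf Step 2: (ii) $\Rightarrow$ (iii).}
Let $F\subset\Omega$ with $P(F;\Omega)<\infty$. By Lemma \ref{subsets}, the left side of \eqref{trace} for $u=\chi_F$ equals $\min\{h(F),P(\Omega)-h(F)\}$. Thus
\begin{equation}\label{mazya}
h(F)\le C_TP(F;\Omega)\quad\text{whenever }h(F)\le P(\Omega)/2.
\end{equation}
For $x\in\partial\Omega$, choose $r(x)>0$ with $\Hn(\partial\Omega\cap\overline B(x,r(x)))\le P(\Omega)/2$. As $|\partial\Omega|=0$, \eqref{mazya} gives the inequality in Definition \ref{def adm} with $\Theta=C_T$.

Suppose $\Omega$ is a disjoint union of two nonempty open sets. Both have zero perimeter in $\Omega$, and one of them, say $F$, has $h(F)\le P(\Omega)/2$. Then \eqref{mazya} gives $P(F)=0$, contradicting the isoperimetric inequality. So $\Omega$ is connected.

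Suppose $\Omega$ is unbounded. Then $F_\rho=\Omega\setminus B_\rho$ has volume $V(\rho)>0$ for every $\rho$. For large $\rho$ we have $h(F_\rho)\le\Hn(\partial\Omega\setminus B_\rho)\le P(\Omega)/2$. By \eqref{mazya} and \eqref{cut}, for a.e.\ such $\rho$,
$$n\omega_n^{1/n}V(\rho)^{1-1/n}\le P(F_\rho)\le(1+C_T)\Hn(\Omega\cap\partial B_\rho)=-(1+C_T)V'(\rho).$$
So the positive, locally Lipschitz function $V^{1/n}$ has derivative at most $-\omega_n^{1/n}/(1+C_T)$ for a.e.\ large $\rho$. This is impossible, and $\Omega$ is bounded.

\medskip
\noindent{\bf Step 3: (iii) $\Rightarrow$ (i).}
Cover the compact set $\partial\Omega$ by finitely many balls $B(x_i,r_i/2)$, with $x_i\in\partial\Omega$ and $r_i=r(x_i)$. Let $F\subset\Omega$ have finite perimeter. For each $i$ there is $\rho_i\in(r_i/2,r_i)$ for which \eqref{cut} holds and $\Hn(F\cap\partial B(x_i,\rho_i))\le2|F|/r_i$. Admissibility gives
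$$h(F)\le\sum_ih\big(F\cap B(x_i,\rho_i)\big)\le\Theta\sum_i\Big(P(F;\Omega)+\frac{2|F|}{r_i}\Big).$$
Hence $P(F)\le C(P(F;\Omega)+|F|)$, with $C$ independent of $F$.

If $\tau(\Omega)=1$, there are competitors $F_k$ with $P(F_k;\Omega)/P(F_k)\to0$. For large $k$ we then have
$$n\omega_n^{1/n}|F_k|^{1-1/n}\le P(F_k)\le2C|F_k|\le C|\Omega|.$$
Thus the volumes $|F_k|$ are bounded away from $0$, the perimeters $P(F_k)$ are bounded, and $P(F_k;\Omega)\to0$. By compactness and lower semicontinuity \cite[Chapter 12]{M2012}, a subsequence converges in $L^1$ to a set $F\subset\Omega$ with $0<|F|\le|\Omega|/2$ and $P(F;\Omega)=0$. This contradicts the connectedness of $\Omega$.
\end{proof}

\end{document}
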